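\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Occupants in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite simplicial complex in a smooth manifold $M$. Tillmann showed that in codimension at least $3$ the space $M\setminus K$ is a homotopy limit of complements of thickened finite subsets of $K$. We compute this homotopy limit in every codimension. If $\dim M\ne2$, it is the fiberwise Bousfield--Kan completion of $M\setminus K\to M$, and it recovers $M\setminus K$ exactly when the homotopy fibers of this inclusion are nilpotent. If $\dim M=2$, it always recovers $M\setminus K$. The same holds for the boundary of any compact manifold. We also give sharp estimates for a bounded number of occupants.
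\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a smooth $m$-manifold without boundary, and let $K\subset M$ be a finite simplicial complex whose closed simplices are smoothly embedded. Think of a finite set $T\subset K$ as a set of occupied places. How much of $M\setminus K$ can be seen from the spaces $M\setminus T$ of free places?

To compare different sets $T$, one thickens their points to disjoint open balls in $K$. The unions $V$ of such balls, ordered by inclusion, form the configuration category $\con(K)$ (see Section \ref{sec:con}). There is a canonical map
\[
\eta\colon M\setminus K\longrightarrow\holim_{V\in\con(K)}M\setminus V .
\]
Tillmann \cite{Til} proved that $\eta$ is a weak equivalence if $m-\dim K\ge3$. For submanifolds this is due to Tillmann and Weiss \cite{TW}, who also observed that the conclusion fails for nontrivial knots in $S^3$.

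We determine the target of $\eta$ with no hypothesis on the codimension. Given a map $X\to Y$, let $X^\wedge_Y\to Y$ be the result of applying the Bousfield--Kan completion $\Z_\infty$ to its homotopy fibers \cite[I.8]{BK}. We call a possibly disconnected or empty space nilpotent if all its components are nilpotent.

\begin{thm}\label{A}
Let $K\subset M$ have any codimension.
\begin{enumerate}
\item If $m\ne2$, there is a weak equivalence
\[
(M\setminus K)^\wedge_M\ \simeq\ \holim_{V\in\con(K)}M\setminus V
\]
under $M\setminus K$ and over $M$. The map $\eta$ is a weak equivalence if and only if all homotopy fibers of $M\setminus K\to M$ are nilpotent.
\item If $m=2$, then $\eta$ is always a weak equivalence.
\end{enumerate}
\end{thm}

In codimension at least $3$ the fibers are simply connected, and we get back Tillmann's theorem. Much less is needed: it suffices, for instance, that $M\setminus K\to M$ be injective on fundamental groups.

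There is a companion result for boundaries. It was proved in \cite{TW} for disk bundles of rank at least $3$, and in \cite{Til} for suitable thickenings of complexes of codimension at least $3$. We need no such structure.

\begin{thm}\label{B}
Let $M$ be any compact Riemannian $m$-manifold with boundary. If $m\ne2$, the canonical map
\[
\partial M\longrightarrow\holim_{V\in\con(M\setminus\partial M)}M\setminus V
\]
identifies its target with $(\partial M)^\wedge_M$. It is then a weak equivalence if and only if all homotopy fibers of $\partial M\to M$ are nilpotent. If $m=2$, it is always a weak equivalence.
\end{thm}

One can also bound the number of occupants. Let $\eta_n$ be the analogue of $\eta$ for the subposet $\con_{\le n}(K)$ of unions of at most $n$ balls.

\begin{thm}\label{C}
Suppose that $m\ge3$ and that the pair $(M,M\setminus K)$ is $(c-1)$-connected, where $2\le c\le m$. Then $\eta_n$ is $(1+(n+1)(c-2))$-connected. On the fundamental group $\pi$ of a homotopy fiber of $M\setminus K\to M$, the map of fibers induced by $\eta_n$ is the projection $\pi\to\pi/\Gamma_{n+1}\pi$. The same holds for the pair $(M,\partial M)$ in Theorem \ref{B}.
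\end{thm}

The estimate in \cite{Til} is the case $c=m-\dim K\ge3$. The bound is sharp (Example \ref{ex:sharp}).

Our starting point is a pair of remarks by Tillmann and Weiss \cite[Remarks 1.3.2 and 1.3.3]{TW}. They note that composing the complement functor with a polynomial homotopy functor gives a polynomial functor of manifold calculus, and that for a knot the map $\eta$ factors through the $\Z$-completion. By the first remark, $\eta_n$ has an analogue for the $n$-th Goodwillie approximation which is an equivalence in all codimensions. Jin \cite{Jin} builds on this to define complements in embedding calculus and to study link invariants. Arone and Kankaanrinta \cite{AK} showed that the Goodwillie tower of a connected space converges to its $\Z$-completion. The corresponding statement for the resolution by joins is due to Hopkins \cite{Hop} and Goerss \cite{Goe}; see also \cite{Eld}. For submanifolds of codimension $2$, the identification in Theorem \ref{A}(1) is a short step from these results. Krannich and Kupers also recover complements and boundaries from presheaves on disks, under convergence hypotheses such as handle codimension at least $3$; see \cite[\S5.5]{Kup}.

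Further arguments are needed for the full statements. In codimensions $0$ and $1$ the fibers can be disconnected, so we extend the theorem of Arone and Kankaanrinta to all spaces. A sheaf argument replaces manifold calculus and treats singular complexes and boundaries at once. For surfaces the spaces $M\setminus V$ are themselves not fiberwise complete, and we work over a punctured surface instead.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:calc} compares the Goodwillie tower with the $\Z$-completion. Section \ref{sec:back} establishes the properties of configuration categories that we use. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main} and Theorem \ref{C} in Section \ref{sec:res}. Section \ref{sec:ex} contains examples.

\medskip
\noindent\textbf{Notation:} Diagrams and natural maps are understood in the $\infty$-category of spaces or spectra, and ``equivalence'' means weak equivalence. Homotopy limits are taken over discrete posets. Manifolds are second countable. We write $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$ for the lower central series, $\hat\pi=\lim_s\pi/\Gamma_s\pi$, and $X*U$ for the join. A spectrum is $r$-connective if its homotopy groups vanish below degree $r$.

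\section{Homotopy functor calculus and completion}\label{sec:calc}

\subsection{Definitions and known results}
We use the following facts from \cite{BK}.

\begin{itemize}
\item[(B1)] The map $X\to\Z_\infty X$ is an equivalence for nilpotent $X$. The functor $\Z_\infty$ preserves disjoint unions and finite products up to equivalence \cite[I.7, V.3]{BK}.
\item[(B2)] For a based connected space, modeled by a reduced simplicial set $X$ with Kan loop group $GX$, put $N_sX=\overline W(GX/\Gamma_{s+1}GX)$. This space is nilpotent with fundamental group $\pi_1X/\Gamma_{s+1}\pi_1X$, and $\Z_\infty X\simeq\holim_sN_sX$ naturally under $X$. For a free group $\pi$ one has $\Z_\infty K(\pi,1)\simeq K(\hat\pi,1)$ \cite[IV.4, IV.5]{BK}.
\end{itemize}

A homotopy functor is \emph{polynomial of degree $\le j$} if it takes strongly cocartesian $(j+1)$-cubes to cartesian cubes. It then does the same for larger cubes. Let $P_j$ be Goodwillie's degree $j$ approximation of the identity functor of unbased spaces, and put $P_\infty=\holim_jP_j$. On based spaces this is the usual based tower. We use two facts about it.

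\begin{itemize}
\item[(G1)] We have $P_0=*$, and for based $X$ there are natural fiber sequences
\[
P_jX\to P_{j-1}X\to\Omega^\infty\Sigma\D_jX,\qquad
\D_jX=\big(\partial_j\wedge(\Sigma^\infty X)^{\wedge j}\big)_{h\Sigma_j}.
\]
Here $\partial_j$ is a $(1-j)$-connective spectrum with $\Sigma_j$-action \cite{G3,Joh}.
\item[(G2)] If $X$ is $k$-connected with $k\ge0$, then $X\to P_jX$ is $(1+(j+1)k)$-connected \cite[2.3]{G2}, \cite[\S1]{G3}. So $X\simeq P_\infty X$ for simply connected $X$.
\end{itemize}

Let $U\mapsto Z_U$ be a diagram indexed by the finite subsets of $\N$, such that its restriction to the subsets of each $\{0,\dots,k\}$ is strongly cocartesian. The basic example is $Z_U=X*U$. If $G$ is a homotopy limit of polynomial functors, then
\begin{equation}\label{eq:cube}
G(Z_\emptyset)\ \simeq\ \holim_{U\ne\emptyset}G(Z_U).
\end{equation}
Indeed, for $G$ of degree $\le j$ this holds with $U$ restricted to $\{0,\dots,k\}$ for every $k\ge j$, and we pass to the limit.

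\subsection{Comparison with the Bousfield--Kan completion}
The first lemma is well known; compare \cite{BD}.

\begin{lem}\label{lem:N}
On based connected spaces, $N_s$ is polynomial of degree $\le s$. For such a space $X$, the map $X\to P_sX$ identifies $\pi_1P_sX$ with $\pi_1X/\Gamma_{s+1}\pi_1X$.
\end{lem}

\begin{proof}
Model a strongly cocartesian $(s+1)$-cube by pushouts of inclusions of reduced simplicial sets. In each simplicial degree, the abelianized loop groups form a cube $U\mapsto A\oplus\bigoplus_{u\in U}A_u$ of free abelian groups. The quotients $\Gamma_r/\Gamma_{r+1}$ are obtained from this cube by taking the degree $r$ part of the free Lie ring. For $r\le s$, each multihomogeneous summand omits some $A_u$, so the total complex of the resulting cube is acyclic. Hence the cube of spaces $\overline W(\Gamma_r/\Gamma_{r+1})$ is cartesian. These spaces are the fibers of $N_r\to N_{r-1}$, and the first claim follows by induction on $r$.

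The map $\pi_1X\to\pi_1P_sX$ is onto by (G2). By (G1) its target is built by $s$ central extensions, so the kernel contains $\Gamma_{s+1}\pi_1X$. By the first claim $X\to N_sX$ factors through $P_sX$, so the kernel is no larger.
\end{proof}

\begin{prop}\label{prop:PZ}
There is an equivalence $\Z_\infty X\simeq P_\infty X$ under $X$, natural in the unbased space $X$. Here $X$ may be disconnected or empty.
\end{prop}

\begin{proof}
\emph{Step 1: the map, and connected spaces.} For nonempty finite $U_1,U_2,U_3\subset\N$ the space $X_{\mathbf U}=X*U_1*U_2*U_3$ is simply connected. By (B1), (G2) and \eqref{eq:cube} we obtain a natural map under $X$,
\[
\alpha\colon\Z_\infty X\to\holim_{\mathbf U}\Z_\infty X_{\mathbf U}\simeq\holim_{\mathbf U}X_{\mathbf U}\simeq\holim_{\mathbf U}P_\infty X_{\mathbf U}\simeq P_\infty X .
\]
On based connected spaces $\Z_\infty$ is a homotopy limit of polynomial functors, by (B2) and Lemma \ref{lem:N}. So \eqref{eq:cube} shows that $\alpha$ is an equivalence for connected $X$. This is the known case \cite{AK,Goe,Hop}.

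\emph{Step 2: products.} Let $X$ and $X'$ be nonempty. Taking the product with a fixed space preserves homotopy pushouts, so \eqref{eq:cube} gives
\[
P_\infty(X\times X')\simeq\holim_{U,U'\ne\emptyset}P_\infty\big((X*U)\times(X'*U')\big).
\]
The joins are connected. By Step 1, (B1) and \eqref{eq:cube}, the projections therefore induce $P_\infty(X\times X')\simeq P_\infty X\times P_\infty X'$.

\emph{Step 3: discrete spaces.} Let $I$ be a set with a base point $o$. We claim that $I\to P_\infty I$ is an equivalence. The argument is a pronilpotent version of Kan's description of comonoids in groups \cite{Kan}.

Each $I*U$ is a connected graph. Put $\pi_U=\pi_1(I*U,o)$. Then
\[
P_\infty I\simeq\holim_{U\ne\emptyset}K(\hat\pi_U,1).
\]
Since $\pi_U$ is trivial for $|U|=1$, this limit of groupoids is discrete. It is the set of families $w_{uv}\in\hat\pi_{\{u,v\}}$, for $u<v$, satisfying $w_{uv}w_{vz}=w_{uz}$ in $\hat\pi_{\{u,v,z\}}$.

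The group $\pi_{\{u,v\}}$ is free on the edge loops $x_i^{uv}=(o,u,i,v,o)$ with $i\ne o$, and $x_i^{uv}x_i^{vz}=x_i^{uz}$. Thus the condition reads $w_{uv}(x)\,w_{vz}(y)=w_{uz}(xy)$ in the completed free group on generators $x_i,y_i$. Setting $x=1$ or $y=1$ shows that all the $w_{uv}$ equal a single element $w$, and that
\[
w(x)\,w(y)=w(xy).
\]
Apply the Magnus embedding $x_i\mapsto1+a_i$, $y_i\mapsto1+b_i$ into noncommutative power series over $\Z$. Write $w=1+\sum c_{i_1\dots i_k}a_{i_1}\cdots a_{i_k}$. The equation becomes $w(a)w(b)=w(a+b+ab)$. For $k\ge2$, the coefficient of $b_{i_1}a_{i_2}\cdots a_{i_k}$ is $0$ on the left and $c_{i_1\dots i_k}$ on the right. So $w=1+\sum c_ia_i$. The coefficient of $a_ib_l$ now gives $c_ic_l=\delta_{il}c_i$. Hence $w=1$ or $w=x_i$ for one $i$. These are exactly the images of $o$ and of the other points of $I$.

\emph{Step 4: all spaces.} For the empty space, $P_\infty\emptyset\simeq\holim_{U\ne\emptyset}U=\emptyset$ by Step 3. Now let $X\ne\emptyset$ have components $X_i$, $i\in I$, and let $q\colon X\to I$ be the projection. Let $Z_i$ be the part of $P_\infty X$ lying over $i\in I\simeq P_\infty I$. It is a union of components. By (B1) and Step 1 it suffices to show that $P_\infty X_i\to Z_i$ is an equivalence.

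Let $\iota\colon X_i\to X$ be the inclusion, and choose a retraction $r\colon X\to X_i$. Define $h\colon X\times I\to X$ by $h(x,i)=\iota r(x)$ and $h(x,l)=x$ for $l\ne i$. Then $h\circ(\id,q)=\id$ and $h\circ(\id,i)=\iota r$. By Steps 2 and 3, $P_\infty(X\times I)\simeq P_\infty X\times I$. So the maps induced by $(\id,q)$ and $(\id,i)$ are homotopic on $Z_i$. Therefore $P_\infty(\iota r)$ is homotopic to the identity on $Z_i$. Since also $r\iota=\id$, the claim follows.
\end{proof}

\begin{lem}\label{lem:count}
Suppose that all homotopy groups of $X$ are countable. Then $X\to\Z_\infty X$ is an equivalence if and only if $X$ is nilpotent.
\end{lem}

\begin{proof}
By (B1) we only have to prove necessity, and we may take $X$ connected. Choose a countable model for $X$, so that the groups $\pi_kN_sX$ are countable. Suppose that $X\simeq\holim_sN_sX$. For $k\ge2$, the group $\lim^1_s\pi_kN_sX$ embeds in $\pi_{k-1}X$ and is therefore countable. A tower of countable abelian groups with countable $\lim^1$ is Mittag-Leffler \cite{Gray}. The tower for $k=1$ consists of surjections.

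It follows that for each $k\ge1$ the group $\pi_kX$ is the limit of the surjective tower of stable images in the groups $\pi_kN_sX$. A surjective tower of groups with countable limit is eventually constant. Hence $\pi_kX\to\pi_kN_sX$ is injective for large $s$. As $N_sX$ is nilpotent, $\pi_1X$ is nilpotent and acts nilpotently on $\pi_kX$.
\end{proof}

\section{Background}\label{sec:back}

\subsection{Configuration categories}\label{sec:con}
We treat two situations together.
\begin{itemize}
\item[(I)] $M$ has no boundary and $K\subset M$ is a finite simplicial complex whose closed simplices are smoothly embedded.
\item[(II)] $M$ is a compact Riemannian manifold and $K=M\setminus\partial M$. Thus $M\setminus K=\partial M$.
\end{itemize}
In both, $\con(K)$ is a poset of open subsets of $K$ containing $\emptyset$. In \cite{Til,TW} the objects are recorded by their centers and radii, which gives an equivalent category.

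In case (II), an object is the interior of a finite union of disjoint closed geodesic disks, each embedded in $K$ by the exponential map.

In case (I), let $K_x$ be the union of the closed simplices containing a point $x\in K$, and let $\mathcal S_x\subset K_x$ be the open star. Distances $d$ in $K_x$ are measured by euclidean lengths of broken lines. An object of $\con(K)$ is a finite disjoint union of open metric balls. Each ball $B$ is required to lie in some $\mathcal S_x$, with the inclusion a stratified isotopy equivalence \cite[\S3.1]{Til}. All sufficiently small balls about a given point qualify.

We only need that such a ball is star-shaped. The isotopy condition implies that $B$ meets the open simplex containing $x$, so we may assume $x\in B$. Let $h_\lambda(z)=(1-\lambda)x+\lambda z$ for $z\in K_x$. If $t$ is the center of $B$, then
\[
d(t,h_\lambda z)\le(1-\lambda)\,d(t,x)+\lambda\,d(t,z).
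\]
To see this, apply $h_\lambda$ to all vertices except $t$ of a broken line from $t$ to $z$. It follows that $h_\lambda(\overline B)\subset B$ for $0\le\lambda<1$. Now $K_x$ is the cone on $K_x\setminus\mathcal S_x$ with apex $x$. So there is a continuous function $b\colon K_x\setminus\mathcal S_x\to(0,1]$ such that
\begin{equation}\label{eq:ball}
B=\{x\}\cup\{h_\mu(l)\mid l\in K_x\setminus\mathcal S_x,\ 0<\mu<b(l)\}.
\end{equation}

\begin{defi}
An open set $V\subset K$ is \emph{tame} if there are compact polyhedra $C_1\subset C_2\subset\cdots$ in $V$ with the following properties. Every compact subset of $V$ lies in some $C_i$, and all the inclusions $C_i\to C_{i+1}$ and $M\setminus V\to M\setminus C_i$ are equivalences.
\end{defi}

The set $K$ itself is tame. In case (I) take $C_i=K$, and in case (II) take complements of shrinking open collars.

\begin{prop}\label{prop:con}
The poset $\cC=\con(K)$ has the following properties.
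\begin{itemize}
\item[(C1)] Every finite $T\subset K$ has a neighborhood basis of sets $V\in\cC$ containing exactly one point of $T$ in each component.
\item[(C2)] Every $V\in\cC$ has finitely many components and is tame, with each $C_i$ meeting each component in a contractible set. If $T\subset V$ has exactly one point in each component, then $M\setminus V\to M\setminus T$ is an equivalence.
\end{itemize}
\end{prop}

Property (C1) is clear, and (C2) is clear in case (II). We prove (C2) in case (I) next. No other properties of $\con(K)$ will be used.

\subsection{Complements of balls}
Different simplices may be tangent to each other in $M$, and general position is not available in low codimension. We therefore construct the required deformation directly.

\begin{lem}\label{lem:push}
Let $B$ be as in \eqref{eq:ball}. There is a homotopy $(f_s)_{s\in[0,1]}$ of maps from $M\setminus\{x\}$ to itself, starting at the identity, which fixes $K\setminus B$ pointwise, maps $M\setminus K$ into itself, and moves each point of $B\setminus\{x\}$ outward along its ray to $K\setminus B$.
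\end{lem}

\begin{proof}
Fix a complete Riemannian metric on $M$. For each closed simplex $S\ni x$, extend the radial vector field $z\mapsto z-x$ on $S$ to a compactly supported smooth vector field $\xi_S$ on $M$. On $M\setminus K_x$ choose a smooth partition of unity $(\phi_S)$ subordinate to the open sets $\{p\mid\dist(p,S)<2\dist(p,K_x)\}$. Let $\xi$ be the radial field on $K_x$ and $\sum\phi_S\xi_S$ elsewhere. Near a point $q\in K_x$, each value of $\xi$ is a convex combination of the values of those $\xi_S$ with $q\in S$. Hence $\xi$ is continuous and bounded.

Consider $\xi$ on the open set $O=(M\setminus K)\cup B$. Let $q\in B$ lie in the open simplex $\sigma$, given near $q$ by an equation $u=0$ in local coordinates. The fields $\xi_S$ with $q\in S$ are smooth and tangent to $\sigma$. So $|\xi(u)|\le\mathrm{const}\cdot|u|$ near $q$. By Gronwall's inequality, the set of times at which an integral curve in $O$ lies in $\sigma$ is open. The same is true of $M\setminus K$. Consequently each integral curve in $O$ stays in a single open simplex or in $M\setminus K$, where $\xi$ is smooth.

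Integral curves in $O$ are therefore unique. They form a continuous local flow $\varphi$, with lower semicontinuous forward lifetime $\ell\colon O\to(0,\infty]$ \cite[V.2]{Har}. Put $\ell=0$ on $K\setminus B$. On $B\setminus\{x\}$ we have $\ell(h_\mu(l))=\log(b(l)/\mu)$. So $\ell$ restricts to a finite continuous function $\tau_0$ on $K\setminus\{x\}$.

Choose a continuous extension $\tau_1\ge0$ of $\tau_0$ to $M\setminus\{x\}$. The extension of $\tau_0$ by zero is upper semicontinuous, and it lies below the lower semicontinuous function $\min(\ell,\tau_1)$. By the Kat\v etov--Tong theorem \cite{Tong} there is a continuous function between the two. Dividing it by $1+\dist(-,K)$ gives a continuous $\tau\ge0$ on $M\setminus\{x\}$ with $\tau=\ell$ on $K\setminus\{x\}$ and $\tau<\ell$ on $M\setminus K$.

For $s<1$ put $f_s(p)=\varphi_{s\tau(p)}(p)$ if $p\in O\setminus\{x\}$, and $f_s(p)=p$ if $p\in K\setminus B$. The path $s\mapsto f_s(p)$ has speed at most $\tau(p)\sup|\xi|$. This shows that $f$ is continuous along $K\setminus B$ and extends continuously to $s=1$. It has the stated properties.
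\end{proof}

\begin{proof}[Proof of \textup{(C2)} in case \textup{(I)}]
Let $V$ be the union of disjoint balls $B_1,\dots,B_k$ with apexes $x_1,\dots,x_k$. For $0\le\lambda<1$, let $C(\lambda)$ be the union of the sets $h_\lambda(\overline B_i)$, each formed with its own apex. For $\lambda>0$ these sets are homeomorphic to closed stars, and they exhaust the $B_i$ as $\lambda\to1$. Running the homotopies of Lemma \ref{lem:push} one after another gives a deformation of $M\setminus C(\lambda)$ into $M\setminus V$ which preserves $M\setminus V$. So $V$ is tame, and the case $\lambda=0$ proves the last assertion for $T=\{x_1,\dots,x_k\}$.

As $T$ ranges over the path connected space $B_1\times\dots\times B_k$, the spaces $M\setminus T$ form a fiber bundle. It contains the trivial bundle with fiber $M\setminus V$. So the assertion holds for every $T$.
\end{proof}

\section{The main theorem}\label{sec:main}

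\subsection{The formulation of the problem}
From now on we are in situation (I) or (II). We write $\cC=\con(K)$ and $\Phi(V)=M\setminus V$. Theorems \ref{A} and \ref{B} are the two cases of the following statement.

\begin{thm}\label{main}
If $m\ne2$, then $\holim_\cC\Phi\simeq(M\setminus K)^\wedge_M$ under $M\setminus K$ and over $M$. In that case $\eta\colon M\setminus K\to\holim_\cC\Phi$ is an equivalence if and only if the homotopy fibers of $M\setminus K\to M$ are nilpotent. If $m=2$, then $\eta$ is an equivalence.
\end{thm}

We record an elementary fact for later use.

\begin{rmk}\label{rmk:inj}
If $X\to Y$ is injective on $\pi_1$ for all base points, then its homotopy fibers $F$ are nilpotent. Indeed, the action of $\pi_1F$ on $\pi_kF$ factors through the homomorphism $\pi_1F\to\pi_1X$, which is trivial.
\end{rmk}

\subsection{Descent}\label{sec:desc}
Fix a map $e\colon E\to M$ with $E$ weakly contractible. For $A\subset K$ put $F(A)=e^{-1}(M\setminus A)$. For $j\ge1$ and a compact set $Z\subset K^j$, let $H(Z)$ be the suspension spectrum of the homotopy cofiber of
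\[
(e^j)^{-1}(M^j\setminus Z)\longrightarrow E^j .
\]
This is contravariant in $Z$. For compact $C\subset K$, the pair defining $H(C^j)$ is the $j$-th power of the open pair $(E,F(C))$. Hence
\begin{equation}\label{eq:smash}
H(C^j)\simeq\big(\Sigma^\infty(F(C)*S^0)\big)^{\wedge j},
\end{equation}
naturally and $\Sigma_j$-equivariantly, where the unreduced suspension $F(C)*S^0$ is based at one pole.

For $0\le n\le\infty$, let $X^j_n\subset X^j$ be the space of tuples with at most $n$ distinct entries. Call a poset $\cV$ of open subsets of $K$ \emph{$n$-admissible} if, for every finite $T\subset K$ with $|T|\le n$, the members of $\cV$ containing $T$ form a nonempty, downward directed poset. Say that a contravariant functor $\cG$ on the compact subsets $C$ of $K$ \emph{has descent for $\cV$} if
\[
\holim_{C\subset K}\cG(C)\longrightarrow\holim_{V\in\cV}\ \holim_{C\subset V}\cG(C)
\]
is an equivalence. Homotopy limits of functors with descent again have descent.

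\begin{lem}\label{lem:desc}
Let $W$ be a spectrum with $\Sigma_j$-action and let $\cV$ be $n$-admissible. Then $C\mapsto(W\wedge H(C^j_n))_{h\Sigma_j}$ has descent for $\cV$.
\end{lem}

\begin{proof}
The space $R=K^j_n/\Sigma_j$ is locally compact, separable, metrizable and of finite covering dimension. Let $q\colon K^j_n\to R$ be the projection. For compact $Z\subset R$ and a fixed integer $k$, put
\[
\cG(Z)=\Omega^\infty\Sigma^k\big(W\wedge H(q^{-1}Z)\big)_{h\Sigma_j}.
\]
This functor has three properties. First, $\cG(\emptyset)$ is contractible. Second, $\cG(Z\cup Z')$ is the homotopy pullback of $\cG(Z)\to\cG(Z\cap Z')\leftarrow\cG(Z')$. This holds because the complements form a homotopy pushout of open sets, and pushouts of spectra are pullbacks. Third, $\cG(Z)$ is the colimit of the values on the compact neighborhoods of $Z$, because their complements form a directed open cover of the complement of $Z$.

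By \cite[7.3.4.9]{HTT}, these properties imply that $O\mapsto\holim_{Z\subset O}\cG(Z)$ is a sheaf of spaces on $R$. Since $R$ and its open subsets are paracompact and finite dimensional, equivalences of sheaves on $R$ are detected on stalks \cite[7.2.1.12, 7.2.3.6]{HTT}, \cite[A.3.9]{HA}.

Consider the colimit of the sheaves represented by the open sets $R_V=V^j_n/\Sigma_j$, for $V\in\cV$. Its stalk at a tuple with underlying set $T$ is the nerve of $\{V\in\cV\mid T\subset V\}$, which is contractible. So this colimit is the terminal sheaf. Hence the sections of any sheaf over $R$ are the homotopy limit of its sections over the $R_V$. Finally, the sets $C^j_n/\Sigma_j$ with $C\subset V$ compact are cofinal among the compact subsets of $R_V$, and likewise for $R$. As $k$ was arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:desc}
If $\cV$ is $\infty$-admissible, then $C\mapsto\Z_\infty F(C)$ has descent for $\cV$.
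\end{prop}

\begin{proof}
By Proposition \ref{prop:PZ} and \eqref{eq:cube},
\[
\Z_\infty F(C)\simeq\holim_{U\ne\emptyset}\ \holim_jP_j(F(C)*U).
\]
So it suffices to treat $C\mapsto P_j(F(C)*U)$ for fixed $U$ and $j$. A point of $U$ provides a base point, and $F(C)*U$ is then naturally a wedge of $|U|-1$ copies of $F(C)*S^0$. By \eqref{eq:smash}, the spectrum $\Sigma\D_j(F(C)*U)$ has the form $(W\wedge H(C^j))_{h\Sigma_j}$ with $W$ independent of $C$. It has descent by Lemma \ref{lem:desc} with $n=\infty$. The claim follows from (G1) by induction on $j$.
\end{proof}

\begin{cor}\label{cor:desc}
Let $T_0\subset K$ be finite, possibly empty, and put $\cC_0=\{V\in\cC\mid T_0\subset V\}$. Let $Y$ be either $M$ or $M\setminus T_0$. Then the canonical map
\[
(M\setminus K)^\wedge_Y\longrightarrow\holim_{V\in\cC_0}\Phi(V)^\wedge_Y
\]
is an equivalence.
\end{cor}

\begin{proof}
By (C1), the poset $\cC_0$ is $\infty$-admissible. In particular its nerve is contractible, so we may check the claim on homotopy fibers over a point $y\in Y$. Let $E$ be the space of paths in $Y$ starting at $y$, and let $e$ be the endpoint map. For $A\supset T_0$, the space $F(A)$ is the homotopy fiber of $M\setminus A\to Y$. If $V=K$ or $V\in\cC_0$, tameness gives $\Z_\infty F(V)\simeq\holim_{C\subset V}\Z_\infty F(C)$. Now apply Proposition \ref{prop:desc}.
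\end{proof}

\subsection{Proof of the main theorem for $m\ne2$}
For finite $T\subset K$, the homotopy fibers of $M\setminus T\to M$ are nilpotent. They are simply connected if $m\ge3$, and Remark \ref{rmk:inj} applies if $m\le1$. By (C2) and (B1), the maps $\Phi(V)\to\Phi(V)^\wedge_M$ are therefore equivalences. Corollary \ref{cor:desc} with $T_0=\emptyset$ gives equivalences
\[
\holim_\cC\Phi\longrightarrow\holim_{V\in\cC}\Phi(V)^\wedge_M\longleftarrow(M\setminus K)^\wedge_M
\]
under $M\setminus K$ and over $M$. Both $M\setminus K$ and $M$ are manifolds, so the fibers of the inclusion have countable homotopy groups. The criterion for $\eta$ to be an equivalence now follows from Lemma \ref{lem:count}. \qed

\subsection{Proof of the main theorem for surfaces}
Let $m=2$. Choose a finite set $T_0\subset K$ meeting every component of $K$, and put $Y=M\setminus T_0$. Choose $V_0\in\cC$ containing $T_0$, with exactly one point of $T_0$ in each component. Call a functor on $\cC$ \emph{locally constant} if it takes all inclusions that are bijective on components to equivalences. By (C2), the functor $\Phi$ is locally constant.

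\begin{lem}\label{lem:rigid}
If $Q$ is a locally constant contravariant functor from $\cC$ to sets, then $\lim_\cC Q\to Q(V_0)$ is injective.
\end{lem}

\begin{proof}
Take two compatible families which agree on $V_0$, and call $V\in\cC$ good if they agree on $V$. A member of $\cC$ contained in a good one is good. Conversely, suppose that a good $V'\subset V$ meets every component of $V$. By (C1) we can shrink $V'$ until the inclusion is bijective on components, so $V$ is good.

Call a tuple in $K^k$ good if its entries lie in a good member of $\cC$. The good tuples form an open set. They also form a closed set. Indeed, given a limit $x$ of good tuples, choose $V\in\cC$ containing the entries of $x$, with an entry in each component. Some good tuple lies in $V$ and meets all its components. By (C1) it has a good neighborhood $V'\subset V$, so $V$ is good.

Every component of $K^k$ meets $V_0^k$. Hence all tuples are good. Given any $V\in\cC$, choose a point in each component and argue as before to see that $V$ is good.
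\end{proof}

\begin{lem}\label{lem:surf}
\begin{enumerate}
\item For $V\in\cC$, the homotopy fibers of $\Phi(V)\to\Phi(V)^\wedge_M$ are homotopy discrete.
\item The inclusion $M\setminus K\to Y$ is injective on $\pi_1$ for all base points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace $V$ by a finite set $T$. Let $\tilde M$ be the universal cover of a component of $M$, and let $\tilde T$ be the preimage of $T$. We have to consider the homotopy fiber of $\tilde M\setminus\tilde T\to\tilde M$. It is contractible if $\tilde T=\emptyset$. Otherwise this map is nullhomotopic, because $\tilde M$ is contractible or a sphere. The fiber is then $K(\pi,1)\times\Omega\tilde M$ with $\pi$ free. The second factor is nilpotent and $\pi\to\hat\pi$ is injective, so the claim follows from (B1) and (B2).

(2) A boundary circle of a connected surface is $\pi_1$-injective unless the surface is a disk. This settles case (II), where every component of $M$ has been punctured.

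In case (I), enclose a given loop of $M\setminus K$ in a compact connected subsurface $N\subset M\setminus K$, and cut $Y$ along $\partial N$. Suppose a piece other than $N$ is a disk $D$. Then $D\cap K$ is open and closed in $K$ and misses $T_0$, so it is empty. Add all such disks to $N$. Now either $N$ is a disk, or all cutting circles are $\pi_1$-injective on both sides. In either case $\pi_1N\to\pi_1Y$ is injective, by van Kampen's theorem. So a loop which contracts in $Y$ contracts in $N\subset M\setminus K$.
\end{proof}

We can now finish the proof. With $\cC_0$ as in Corollary \ref{cor:desc}, put
\[
L=\holim_\cC\Phi,\qquad L'=\holim_{V\in\cC_0}\Phi(V)^\wedge_Y,\qquad \hat L=\holim_{V\in\cC_0}\Phi(V)^\wedge_M .
\]
Let $r\colon L\to L'$ be the canonical map. By Corollary \ref{cor:desc} we have $L'\simeq(M\setminus K)^\wedge_Y$. By Lemma \ref{lem:surf}(2) and Remark \ref{rmk:inj}, this is $M\setminus K$. So $r\eta$ is an equivalence.

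Since $\Phi(V_0)\to Y$ is an equivalence, $\Phi(V_0)^\wedge_Y\simeq\Phi(V_0)$. The natural maps $\Phi(V)^\wedge_Y\to\Phi(V)^\wedge_M$ therefore give a map to a homotopy pullback,
\[
g\colon L'\longrightarrow\hat L\times_{\Phi(V_0)^\wedge_M}\Phi(V_0).
\]
We examine $gr$ on homotopy fibers over $\hat L$. By Corollary \ref{cor:desc}, applied to both $\cC$ and $\cC_0$, the restriction $\holim_{V\in\cC}\Phi(V)^\wedge_M\to\hat L$ is an equivalence. So a point of $\hat L$ determines a functor $Q$ on $\cC$, where $Q(V)$ is the homotopy fiber of $\Phi(V)\to\Phi(V)^\wedge_M$. This functor is locally constant, and it is set-valued by Lemma \ref{lem:surf}(1). Over the chosen point, $gr$ is the map $\lim_\cC Q\to Q(V_0)$, which is injective by Lemma \ref{lem:rigid}. Thus $gr$ is an equivalence onto a union of components.

The map $\sigma=\eta\circ(r\eta)^{-1}$ is a homotopy section of $r$. Hence $gr\circ\sigma r\simeq gr$, and so $\sigma r\simeq\id_L$. Therefore $r$ is an equivalence, and so is $\eta$. \qed

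\section{Restricted cardinalities}\label{sec:res}

Fix $n\ge0$ and put $\cC_{\le n}=\con_{\le n}(K)$. By (C1) this poset is $n$-admissible. The rate of convergence is governed by a purely homological hypothesis.

\begin{thm}\label{res}
Let $m\ge3$ and $2\le c\le m$. Suppose that the homotopy fibers of $M\setminus K\to M$ are connected, with vanishing reduced integral homology in degrees $\le c-2$.
\begin{enumerate}
\item The map $\holim_\cC\Phi\to\holim_{\cC_{\le n}}\Phi$ is $(1+(n+1)(c-2))$-connected.
\item The homotopy fibers of $\holim_{\cC_{\le n}}\Phi\to M$ are connected. If $\pi$ is the fundamental group of a homotopy fiber of $M\setminus K\to M$, then $\eta_n$ identifies the fundamental group of the corresponding fiber with $\pi/\Gamma_{n+1}\pi$.
\end{enumerate}
\end{thm}

Theorem \ref{C} follows. For $c\ge3$ the map $\eta$ is an equivalence by Theorem \ref{main}, and (1) gives the estimate. For $c=2$ the estimate is contained in (2).

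\subsection{Diagonals}
For a compact pair $(Z,Z')$ in $K^j$, write $\cd(Z,Z')\le d$ if the \v Cech cohomology $H^q(Z,Z';A)$ vanishes for all $q>d$ and all local coefficient systems $A$ \emph{defined on $M^j$}.

\begin{lem}\label{lem:cd}
Let $C\subset K$ be a compact polyhedron with $\cd(C)\le\kappa$, where $\kappa\ge0$. Then $\cd(C^j,C^j_n)\le j\kappa$ and $\cd(C^j_n)\le n\kappa$.
\end{lem}

\begin{proof}
Filter $C^j$ by the subspaces $C^j_i$. By excision,
\[
H^*(C^j_i,C^j_{i-1};A)\cong\bigoplus_\lambda H^*(C^i,C^i_{i-1};A_\lambda).
\]
Here $\lambda$ runs through the partitions of $\{1,\dots,j\}$ into $i$ blocks, and $A_\lambda$ is the pullback of $A$ along the corresponding diagonal $M^i\to M^j$. So it suffices to show that $\cd(C^i,C^i_{i-1})\le i\kappa$ for all $i\ge1$.

The spectral sequence of the projection $C^i\to C$ shows inductively that $\cd(C^i)\le i\kappa$; note that the cohomology of its fibers is a local system defined on $M$. By induction on $i$ and the filtration, $\cd(C^i_{i-1})\le(i-1)\kappa$. If $\kappa\ge1$, the exact sequence of the pair completes the induction.

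Suppose $\kappa=0$. Then $H^0(C;-)$ is exact on local systems on $M$. The invariants of a group ring under a nontrivial subgroup do not surject onto $\Z$ under the augmentation. Hence each component of $C$ has trivial image in the fundamental group of $M$. If $T\subset C$ has one point in each component, it follows that $H^*(C;A)\cong H^*(T;A)$ for all $A$. The same spectral sequence and the same induction show that $T^i\to C^i$ and $(T^i,T^i_{i-1})\to(C^i,C^i_{i-1})$ induce isomorphisms in cohomology. As $T$ is finite, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Fix $y\in M$. Let $E$ be the space of paths in $M$ starting at $y$, and define $F$ and $H$ as in Section \ref{sec:desc}. Choose a base point in $F(K)$. It gives base points in all the spaces $F(A)$.

Let $Z'\subset Z$ be compact subsets of $K^j$. The fiber of $H(Z)\to H(Z')$ is the suspension spectrum of the pair $(M^j\setminus Z',M^j\setminus Z)$ pulled back along the fibration $E^j\to M^j$. Poincar\'e--Alexander duality gives
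\[
H_p(M^j\setminus Z',M^j\setminus Z;A)\cong H^{jm-p}(Z,Z';A\otimes\omega),
\]
where $\omega$ is the orientation system. By the Serre spectral sequence,
\begin{itemize}
\item[($*$)] the fiber of $H(Z)\to H(Z')$ is $(jm-d)$-connective if $\cd(Z,Z')\le d$, and it is zero if $Z'\to Z$ is a homotopy equivalence.
\end{itemize}

Let $C$ be a member of an exhaustion which shows that $K$ is tame, and put $\kappa=m-c$. By hypothesis and the Serre spectral sequence, $H_p(M,M\setminus C;A)=0$ for $p<c$ and all $A$. By duality, $\cd(C)\le\kappa$.

\emph{The layers.} By \eqref{eq:smash}, for compact $A\subset K$ we have
\[
\D_jF(A)\simeq(W_j\wedge H(A^j))_{h\Sigma_j},\qquad W_j=\partial_j\wedge(S^{-1})^{\wedge j}.
\]
The spectrum $W_j$ is $(1-2j)$-connective. Put $\cG_j(A)=(W_j\wedge H(A^j_n))_{h\Sigma_j}$. Restriction gives a natural map $\D_jF(A)\to\cG_j(A)$.

The functor $A\mapsto A^j_n$ preserves homotopies. So by ($*$), both $\D_jF$ and $\cG_j$ are constant up to equivalence along the exhaustion of a tame set. If $V\in\cC_{\le n}$, each member $A$ of its exhaustion is homotopy equivalent to a set of at most $n$ points. Then $A^j_n\to A^j$ is a homotopy equivalence, and so $\D_jF(A)\simeq\cG_j(A)$. Applying Lemma \ref{lem:desc} to $\cG_j$, we can therefore identify
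\[
\delta_j\colon\D_jF(K)\longrightarrow\D_j':=\holim_{V\in\cC_{\le n}}\D_jF(V)
\]
with the map $(W_j\wedge H(C^j))_{h\Sigma_j}\to(W_j\wedge H(C^j_n))_{h\Sigma_j}$. By ($*$) and Lemma \ref{lem:cd} we conclude:
\begin{itemize}
\item[(a)] $\delta_j$ is an equivalence for $j\le n$, and its fiber is always $(1+j(c-2))$-connective;
\item[(b)] $\D'_j$ is $(1+j(m-2)-n\kappa)$-connective.
\end{itemize}

\emph{The towers.} Put $X_j=P_jF(K)$ and $X_j'=\holim_{V\in\cC_{\le n}}P_jF(V)$, including $j=\infty$. The spaces $F(V)$ with $V\in\cC$ are simply connected. So by Theorem \ref{main} and Proposition \ref{prop:PZ}, the map in (1) is $X_\infty\to X'_\infty$ on homotopy fibers over $y$. By (G1) there is a map of fiber sequences
\[
\big(X_j\to X_{j-1}\to\Omega^\infty\Sigma\D_jF(K)\big)\longrightarrow\big(X'_j\to X'_{j-1}\to\Omega^\infty\Sigma\D'_j\big).
\]
Fix a point of $X'_\infty$, and let $Q_j$ be the homotopy fiber of $X_j\to X'_j$ over its image. By (a), $Q_n$ is contractible and $Q_j\to Q_{j-1}$ is $(1+j(c-2))$-connected. Put $\nu=(n+1)(c-2)$. For $j>n$ the spaces $Q_j$ are $\nu$-connected, and the maps between them are surjective on $\pi_{\nu+1}$. So $\holim_jQ_j$ is $\nu$-connected. This proves (1).

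For (2) we may take $c=2$, so that $\kappa=m-2\ge1$. By (b), the spectrum $\D'_j$ is $2$-connective for $j>n$. Thus $X'_j\to X'_{j-1}$ is $2$-connected for $j>n$, and hence $X'_\infty\to X'_n$ is $2$-connected. By (a) we have $X'_n\simeq P_nF(K)$. This space is connected by (G2), and Lemma \ref{lem:N} identifies its fundamental group. \qed

\section{Examples}\label{sec:ex}

\begin{ex}[Low codimension]
By Remark \ref{rmk:inj}, the map $\eta$ is an equivalence when $K$ is a closed two-sided hypersurface whose components are $\pi_1$-injective. Likewise, the boundary of a compact manifold is recovered whenever its components are $\pi_1$-injective. It is also recovered for disk bundles of every rank over closed manifolds, since spheres are nilpotent.
\end{ex}

\begin{ex}[Knots and links]
Let $K$ be a link in $S^3$ with group $\pi$. Since $S^3$ is simply connected, the fiber lemma \cite[II.5.1]{BK} and Theorem \ref{A} show that $\holim_\cC\Phi\simeq\Z_\infty(S^3\setminus K)$. For a knot this is a circle. So the circle through which $\eta$ was seen to factor in \cite[Remark 1.3.3]{TW} is the whole homotopy limit. By Theorem \ref{C}, for any link the homotopy limit over $\con_{\le n}(K)$ has fundamental group $\pi/\Gamma_{n+1}\pi$.
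\end{ex}

\begin{ex}[Contractible manifolds]
Let $M$ be compact and contractible with $m\ge3$. Then $\partial M$ is a homology sphere, so the homotopy limit in Theorem \ref{B} is $S^{m-1}$. It recovers $\partial M$ exactly when $\partial M$ is simply connected.
\end{ex}

\begin{ex}[Sharpness]\label{ex:sharp}
Let $3\le c\le m$. Let $K\subset\R^m$ consist of $n+1$ round spheres $K_0,\dots,K_n$ of codimension $c$, lying in disjoint balls. For $J\subset\{0,\dots,n\}$ put $K_J=\bigcup_{i\in J}K_i$. A member of $\con_{\le n}(K)$ misses some $K_i$. So $\eta_n$ factors through the homotopy limit of the spaces $\R^m\setminus K_J$ over the proper subsets $J$.

The cube $J\mapsto\R^m\setminus K_J$ is equivalent to the cube of wedges $\bigvee_{i\in J}(\R^m\setminus K_i)$ and collapse maps, which has compatible sections. Hence the homotopy groups of its total fiber consist of the classes in $\pi_*(\R^m\setminus K)$ which vanish whenever one sphere is put back. The iterated Whitehead product of the $n+1$ meridian spheres is such a class. It has degree $1+(n+1)(c-2)$, and it is nonzero by Hilton's theorem. So $\eta_n$ is not injective in this degree, and the estimate in Theorem \ref{C} cannot be improved.
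\end{ex}

\end{document}
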